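# The Complexity of Solving the Hartree–Fock Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hartree–Fock equations, the self-consistent field equations at the base of quantum chemistry. Finding their lowest-energy solution is known to be NP-hard. Self-consistent field algorithms, however, stop at whichever solution they reach, and NP-hardness says nothing about that task. We show that it is also intractable. Finding *any* solution of the closed-shell equations is CLS-complete, already for two electrons. Hardness persists for real orbitals, and for the true Coulomb integrals of a Gaussian basis. For the general equations with the aufbau rule, the problem is CLS-complete for every number of electrons from two on, even with a repulsive interaction and a constant spectral gap. Our main technical contribution is a reduction from the box to domains that have no inequality constraints, loosely analogous to the box-to-simplex reduction of Ghosh and Hollender.

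## 1 Introduction

The Hartree–Fock method replaces the interaction between electrons by a mean field. A set of occupied orbitals determines a matrix, the Fock matrix, and it is *self-consistent* if it spans an invariant subspace of that matrix. This notion has two attractive features. Self-consistency is checked by computing one commutator. Moreover, a self-consistent solution always exists, because the solutions are the stationary points of an energy on a compact manifold. Since the work of Roothaan [24], solving these equations has been the first step of a large part of computational chemistry.

It is also a step that often fails to converge. Many remedies have been developed, including extrapolation [23], level shifting [4] and optimal damping [5], and several algorithms provably converge [4, 19]. None is known to run in time polynomial in the input size and the number of digits of accuracy. This leads to a basic question: *can the Hartree–Fock equations be solved in polynomial time?*

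The known lower bounds concern a different problem, that of finding the *lowest* energy. This problem is NP-complete for general two-body Hamiltonians [25], for translationally invariant ones [26], and for the Coulomb interaction in a given basis [22]. These results leave the question open. A solver is not required to reach the lowest energy, and the problem it does solve is total, so it cannot be NP-hard unless NP = co-NP [21]. To our knowledge, no hardness result for it was known.

**Our contribution.** We answer the question negatively, unless all of CLS can be solved in polynomial time. We treat the two standard notions of solution.

- If every solution is accepted, including saddle points and excited states, the closed-shell equations are CLS-complete for two electrons (Theorem 1). They remain CLS-hard for real orbitals, and when the integrals come from a Gaussian basis (Theorem 3).
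- If the lowest levels of the Fock matrix must be the occupied ones (the *aufbau* rule), the general equations are CLS-complete for every number of electrons from two on (Theorem 2). The hard instances have a constant gap between occupied and empty levels, so the difficulty is not caused by level crossings.

Our construction loosely resembles the reduction of Ghosh and Hollender [13] from quadratic programs on a box to quadratic programs on the simplex. They replace the box by a quadratic penalty on auxiliary variables, let a slack coordinate absorb the normalization, and homogenize the objective. Their result is relevant to our setting, because the squared amplitudes of an orbital form a point of the simplex.

However, their argument relies on the *inequalities* among the Karush–Kuhn–Tucker (KKT) conditions. The Hartree–Fock equations have none. For instance, after substituting squared amplitudes into a quadratic program, every vertex of the simplex becomes a solution. We overcome this in two steps. First, we design a penalty that needs no sign constraints. Second, since no particular coordinate can be forced to be the slack, we let *every* coordinate be one. We arrange the coordinates in a cycle of three blocks, so that at any solution one coordinate carries almost all the mass and the next block solves the hard instance.

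**Continuous Local Search (CLS).** The class CLS was defined by Daskalakis and Papadimitriou [7] and equals PPAD ∩ PLS [11]. It is hard under cryptographic assumptions [17]. Computing a KKT point of a quadratic program is CLS-complete on a box [12] and on the simplex [13]. On a box, this was recently extended to bilinear objectives [3] and to coefficients given in unary [8]. All these problems have inequality constraints.

**Further related work.** Without constraints, stationary points are PLS-complete for general smooth functions given by a program [16], and NP-hard to approximate for polynomials, where they need not exist [1]. The two-electron equations are a tensor eigenvalue problem, and such problems are NP-hard when the eigenvalue is prescribed [15]. We borrow several standard devices. Repeated squaring by quadratic equations is folklore. Our degenerate solutions are modelled on the Coulson–Fischer point of a stretched bond [6]. Theorem 3 uses widely separated Gaussians as in [22], and a polynomial-size form of Hilbert's identity as in [18].

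**Outline.** Section 2 defines the equations and the KKT problem. Section 3 states our results and derives them from a theorem about quartic polynomials. Section 4 proves that theorem.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean or Frobenius norm. A complex number is rational if its real and imaginary parts are. The operator $S$ swaps the factors of $\mathbb C^M\otimes\mathbb C^M$, and $\chi\wedge\chi'=(\chi\otimes\chi'-\chi'\otimes\chi)/\sqrt2$.

### 2.1 Quantum Chemistry: The Hartree–Fock Equations

**Definition 2.1.** An instance consists of integers $0<N<M$, a rational Hermitian $M\times M$ matrix $h$, and a rational Hermitian operator $V$ on $\mathbb C^M\otimes\mathbb C^M$ that commutes with $S$. It is *repulsive* if $V\succeq0$. For Hermitian $D$, the energy $E(D)$ and the Fock matrix $F(D)$ are as follows.

- In the *general* model ($N$ electrons, $M$ spin-orbitals), $E(D)=\operatorname{tr}(hD)+\frac12\operatorname{tr}\big(V(I-S)(D\otimes D)\big)$ and $F=\nabla E$.
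- In the *closed-shell* model ($2N$ electrons, $M$ spatial orbitals), $E(D)=2\operatorname{tr}(hD)+\operatorname{tr}\big(V(2I-S)(D\otimes D)\big)$ and $F=\frac12\nabla E$.

In the closed-shell model, a unit vector $c$ has energy $E(cc^\dagger)=2c^\dagger hc+(c\otimes c)^\dagger V(c\otimes c)$. In the general model, the projector $D$ onto two orthonormal vectors $\chi,\chi'$ has energy $\operatorname{tr}(hD)+\psi^\dagger V\psi$, where $\psi=\chi\wedge\chi'$. Also in the general model, any $D=\sum_i\nu_i\chi_i\chi_i^\dagger$ satisfies

$$\chi^\dagger F(D)\chi=\chi^\dagger h\chi+\sum_i\nu_i(\chi\wedge\chi_i)^\dagger V(\chi\wedge\chi_i).\tag{1}$$

**Definition 2.2.** An *$\varepsilon$-solution* is a rational orthogonal projector $D$ of rank $N$ with $\|[F(D),D]\|\le\varepsilon$.

Up to a constant factor, $\|[F(D),D]\|$ is the norm of the gradient of $E$ along the manifold of projectors.

For the aufbau rule we allow fractional occupations, as in [5, 20]. This guarantees existence and only strengthens our lower bound. Let $\mathcal D=\{D:0\preceq D\preceq I,\ \operatorname{tr}D=N\}$.

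**Definition 2.3.** An *$\varepsilon$-aufbau solution* is a rational $D\in\mathcal D$ with a rational Fermi level $\mu$ such that $H=F(D)-\mu I$ satisfies
$$HD+DH\preceq\varepsilon I,\qquad H(I-D)+(I-D)H\succeq-\varepsilon I.$$

These conditions can be checked in polynomial time. They say that $\Delta(D)=\max_{D'\in\mathcal D}\operatorname{tr}\big(F(D)(D-D')\big)$ is small, in the following sense.

**Lemma 1.** *An $\varepsilon$-aufbau solution has $\Delta(D)\le\varepsilon M/2$. Conversely, if $D\in\mathcal D$ is rational and $\Delta(D)\|F(D)\|\le\varepsilon^2/128$, then a suitable $\mu$ can be computed in polynomial time.*

*Proof.* For the first claim, take real parts in
$$\operatorname{tr}\big(H(D-D')\big)=\operatorname{tr}\big(HD(I-D')\big)-\operatorname{tr}\big(H(I-D)D'\big).$$

For the second, let $\mu$ be the $N$th smallest eigenvalue of $F(D)$, and split $H=H_+-H_-$ into positive and negative parts. Then $\Delta(D)=\operatorname{tr}(H_+D)+\operatorname{tr}(H_-(I-D))$. Hence $\|H_+D\|^2$ and $\|H_-(I-D)\|^2$ are at most $2\|F(D)\|\Delta(D)$, and $Y=H_+D+H_-(I-D)$ has norm at most $\varepsilon/4$. Since $HD=Y-H_-$ and $H(I-D)=H_+-Y$, both conditions hold with $\varepsilon/2$. Now round $\mu$ to within $\varepsilon/4$. ∎

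### 2.2 Optimization: KKT Points on a Box

**Definition 2.4.** In Box-KKT we are given $f(x)=\frac12x^\top Qx+\ell^\top x$, with $Q$ symmetric, and $\eta>0$. We seek $x\in[-1,1]^n$ such that $\partial_if(x)\le2\eta$ whenever $x_i>-1$, and $\partial_if(x)\ge-2\eta$ whenever $x_i<1$.

**Fact 1** (Fearnley et al. [12]). *Box-KKT is CLS-complete.*

The result is stated in [12] for $[0,1]^n$, which is an affine change of variables. By scaling, we assume that $\sum_j|Q_{ij}|+|\ell_i|\le1$ for all $i$ and that $\eta\le1/4$.

**Fact 2.** *The following problems lie in PPAD.*

- *(a) [10] Given a polynomial-time computable self-map of a cube, with Lipschitz constant and tolerance in binary, find a point that it moves by at most the tolerance.*
- *(b) [14] Given an End-of-Line graph and a non-empty list of polynomially many sources, find a sink or an unlisted source.*

Our constructions have a scale parameter $t>0$, which is chosen last. The notation $O(\cdot)$ hides factors that are independent of $t$ and at most $2^{\mathrm{poly}(L)}$, where $L$ is the input size. A quantity is *negligible* if it is $O(t^c)$ for an absolute constant $c>0$. Thus some $t=2^{-\mathrm{poly}(L)}$ makes all negligible quantities smaller than any thresholds of polynomial bit length fixed before $t$.

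## 3 The Complexity of the Hartree–Fock Equations

We prove the following two theorems.

**Theorem 1.** *Computing an $\varepsilon$-solution in the closed-shell model with two electrons is CLS-complete. Hardness holds with $h=0$ and $V$ real and repulsive. In both models, computing an $\varepsilon$-solution lies in CLS for every fixed $N$, and in PLS for all $N$.*

**Theorem 2.** *Computing an $\varepsilon$-aufbau solution in the general model is CLS-complete. Hardness holds for every fixed $N\ge2$, for real repulsive instances in which the $N$th and $(N+1)$st smallest eigenvalues of $F(D)$ differ by at least $1/2$ for all $D\in\mathcal D$.*

**Remark 1.** The tolerance $\varepsilon$ is written in binary. This is necessary, because the descent procedures of Lemma 5 take time polynomial in $1/\varepsilon$ and in the magnitude of the entries. Requiring $D$ to be real, or to be a projector in Theorem 2, only shrinks the set of solutions, and the hard instances have such solutions. So hardness carries over to these variants. We do not claim that the real variant of Theorem 1 lies in CLS.

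*Proof of Theorems 1 and 2.* Membership follows from Lemma 5 and CLS = PPAD ∩ PLS. Hardness follows from Fact 1 together with Lemmas 3 and 4. ∎

Both hardness lemmas rest on Theorem 4, proved in the next section. From a Box-KKT instance, it produces a cubic polynomial on $\mathbb R^m$,
$$\varphi(a)=\sum_k\varphi_ka_k+\sum_{k,l}\varphi_{kl}a_ka_l+\sum_{k,l,l'}\varphi_{kll'}a_ka_la_{l'},$$
where $\varphi_{kll'}=0$ unless $k\notin\{l,l'\}$. We may then choose extra variables $b$ and a polynomial $R(a,b)$ of degree at most three, all of whose monomials have degree at least two in $b$. The theorem returns $\Lambda>0$ and $\delta\in(0,1/4]$ with the following property. Put $\hat\varphi(a,b)=\varphi(a)+\Lambda\|b\|^2+R(a,b)$. Then every rational $\zeta=(a,b)$ with

$$\big\|4\|\zeta\|^2\zeta+\nabla\hat\varphi(\zeta)\big\|\le\delta(1+\|\zeta\|)^3\tag{2}$$

yields a solution of the Box-KKT instance.

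### 3.1 Hardness

We plant $\|\zeta\|^4+\hat\varphi(\zeta)$ at scale $t$ next to a degenerate stationary point. The first lemma says when this works.

**Lemma 2.** *Let $G(\xi,w,t)$ be smooth, with partial derivatives of order at most five bounded by $O(1)$ on the unit ball. Give weight 1 to $t$ and to the coordinates of $\xi$, and weight 2 to the coordinates of $w$. Suppose that, apart from terms in $t$ alone, the Taylor terms of $G$ of weight at most four are*
$$w^\top Bw+\gamma\big(\|\xi\|^4+\Psi(\xi)+t^4\hat\varphi(\xi/t)\big).$$
*Here $B$ is symmetric with $\|B^{-1}\|=O(1)$, $|\gamma|\ge1$, and $\Psi$ is a quartic form with $\|\nabla\Psi(\xi)\|\le\frac\delta2\|\xi\|^3$. If $\xi$ and $w$ are negligible, $\|\nabla_{\xi,w}G\|\le t^4$, and $t$ is small enough, then $\zeta=\xi/t$ satisfies (2).*

*Proof.* Let $\rho=\max\{t,\|\xi\|,\|w\|^{1/2}\}$, which is negligible. By Taylor's theorem, the rest of $G$ contributes $O(\rho^4)$ to $\nabla_\xi G$ and $O(\rho^3)$ to $\nabla_wG$. Hence $\|w\|=O(\rho^3)$, so $\|w\|<\rho^2$. Therefore $\rho=\max\{t,\|\xi\|\}\le t(1+\|\zeta\|)$. Dividing $\nabla_\xi G$ by $\gamma t^3$ gives
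$$\big\|4\|\zeta\|^2\zeta+\nabla\hat\varphi(\zeta)\big\|\le\tfrac\delta2\|\zeta\|^3+O(\rho^4/t^3)\le\big(\tfrac\delta2+O(\rho)\big)(1+\|\zeta\|)^3.\qquad∎$$

All functions to which we apply the lemma are ratios of fixed-degree polynomials with denominator at least one, so the derivative bounds hold.

**Lemma 3.** *Box-KKT reduces to computing an $\varepsilon$-solution in the closed-shell model with $N=1$, $h=0$, and $V$ real and repulsive.*

*Proof.* Take $R(a,b)=\sum\varphi_{kll'}a_kb_lb_{l'}$ with $b\in\mathbb R^m$, obtain $\Lambda$ and $\delta$, and set $\kappa=\delta/(8m)$.

*Construction.* There are $M=3m$ indices, split into blocks $0,1,2$ of size $m$. Block $\beta$ is *followed* by block $\beta+1\bmod3$. If $p$ is the $k$th index of block $\beta$, let $\alpha_p=\beta+\kappa k$. Define a symmetric matrix $J$ by
$$J_{pq}=\begin{cases}(\alpha_p+\alpha_q)/2&\text{if $p$ and $q$ are in the same block,}\\ \alpha_p&\text{if the block of $q$ follows that of $p$.}\end{cases}$$
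For a unit vector $c\in\mathbb C^M$, put $n_p=|c_p|^2$ and $E_*(c)=\sum_{p,q}J_{pq}n_pn_q$.

Next we prepare each index $j$ to act as the slack. Let $j[k]$ be the $k$th index of the block following that of $j$, and put
$$X_k=\operatorname{Re}(\bar c_jc_{j[k]}),\qquad Y_k=\operatorname{Im}(\bar c_jc_{j[k]}),\qquad Z_{ll'}=\operatorname{Re}(\bar c_{j[l]}c_{j[l']}),$$
$$E_j=t^3\sum\varphi_kX_k+t^2\Big(\sum\varphi_{kl}X_kX_l+\Lambda\sum Y_k^2\Big)+t\sum\varphi_{kll'}X_kZ_{ll'}.$$
The energy is $E=E_*+\sum_j\gamma_jE_j$, where $\gamma_j=1$ in blocks 0 and 1, and $\gamma_j=-2$ in block 2.

After multiplying the $t^3$ terms by $\|c\|^2=1$, the energy has degree two in each of $c$ and $\bar c$, and it is invariant under conjugation. So it equals $(c\otimes c)^\dagger V(c\otimes c)$ for a real symmetric $V$ that commutes with $S$. Adding a multiple of the identity makes $V$ repulsive without changing $[F(D),D]$. Set $\varepsilon=t^5$, and let $D=cc^\dagger$ be an $\varepsilon$-solution.

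*One coordinate carries almost all the mass.* Let $g=Jn$. The gradient of $E_*$ along the sphere has entries $4(g_p-n^\top g)c_p$, and it is $O(t)$. Therefore

$$n_pn_q(g_p-g_q)\ \text{ is negligible for all }p,q.\tag{3}$$

Let $p\ne q$ be in the same block. Then $g_p-g_q$ equals $\alpha_p-\alpha_q$ times the sum of half the mass of this block and the mass of the following one. So $|g_p-g_q|\ge\kappa n_p/2$, and by (3) the smaller of $n_p,n_q$ is negligible. Thus, in each block, all entries of $n$ except the largest are negligible.

Use subscripts $0,1,2$ for the indices of these three largest entries. Up to negligible errors,
$$\begin{aligned}g_2-g_1&=(\alpha_2-\alpha_0)n_0+(\alpha_2-\alpha_1)n_2,\\ g_2-g_0&=(\alpha_2-\alpha_0)n_0+(\alpha_1-\alpha_0)n_1,\\ g_1-g_0&=(\alpha_1-\alpha_0)n_1-(\alpha_2-\alpha_1)n_2.\end{aligned}$$
Each bracket lies in $[1/2,3]$. By (3), the first line makes $n_1n_2^2$ negligible, and hence $n_1n_2$. The second line does the same for $n_0n_2$. Since $n_1n_2$ is negligible, the third does the same for $n_0n_1$. Consequently $1-n_j$ is negligible for some index $j$.

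*The following block solves the instance.* Up to a phase, $c=(e_j+v)/\sqrt{1+\|v\|^2}$, where $v_j=0$ and the entries $v_p=D_{pj}/D_{jj}$ are negligible. Let $\xi\in\mathbb C^m\cong\mathbb R^{2m}$ be the part of $v$ in the block following $j$, and let $w$ be the rest. Then
$$E_*-\alpha_j=\frac{2\sum_{p\ne j}(J_{jp}-\alpha_j)|v_p|^2+\sum_{p,q\ne j}(J_{pq}-\alpha_j)|v_p|^2|v_q|^2}{(1+\|v\|^2)^2}.$$
The coefficient $J_{jp}-\alpha_j$ vanishes on the following block, and has absolute value at least $\kappa/2$ elsewhere. For $p,q$ in the following block, $J_{pq}-\alpha_j$ is within $\kappa m$ of $\gamma_j$. So the terms of weight at most four are $w^\top Bw+\gamma_j(\|\xi\|^4+\Psi(\xi))$, with $\|B^{-1}\|=O(1)$ and $\|\nabla\Psi(\xi)\|\le4\kappa m\|\xi\|^3=\frac\delta2\|\xi\|^3$.

Identify $\xi$ with $(\operatorname{Re}\xi,\operatorname{Im}\xi)$. The terms of $E_j$ of weight at most four are then exactly $t^4\hat\varphi(\xi/t)$.

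It remains to check that $E_i$ has no such terms for $i\ne j$. The amplitude $c_p$ has weight 0 for $p=j$, weight 1 on the following block, and weight 2 elsewhere. So the factors $X_k,Y_k$ of $E_i$ have weight at least two, which settles the $t^3$ and $t^2$ terms. For a term $tX_kZ_{ll'}$ there are three cases.

- If $j$ is not in the block following $i$, then $X_k$ has weight at least 3 and $Z_{ll'}$ has weight at least 2.
- If $j$ is in that block and $j\ne i[k]$, then $X_k$ has weight at least 4.
- If $j=i[k]$, then $Z_{ll'}$ has weight at least 4, because $k\notin\{l,l'\}$.

In each case the total weight is at least five. The gradient of $E$ in $(\xi,w)$ is $O(\varepsilon)\le t^4$, so Lemma 2 shows that $\xi/t$ satisfies (2). ∎

In the general model, exchange cancels the self-interaction of an orbital, so a single orbital produces no quartic term. We instead make two electrons move together.

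**Lemma 4.** *For every $N\ge2$, Box-KKT reduces to computing an $\varepsilon$-aufbau solution of an instance as in Theorem 2.*

*Proof.* *Construction.* There are $N-2$ *core* orbitals, on which $h=-1$ and which do not interact. The *valence* orbitals are $|k{\uparrow}\rangle,|k{\downarrow}\rangle$ for $0\le k\le m$. On them $h=2P$, where $P$ projects onto the orbitals with $k\ge1$. Let
$$\omega=|0{\uparrow}\rangle\wedge|0{\downarrow}\rangle-\sum_{k\ge1}|k{\uparrow}\rangle\wedge|k{\downarrow}\rangle.$$
For a two-electron valence state $\psi$ and $k,l\ge1$, we name some of its coefficients:

| coefficient | $\psi_0$ | $A_k$ | $A'_k$ | $B_k$ | $C_{kl}$ |
|---|---|---|---|---|---|
| pair of orbitals | $0{\uparrow},0{\downarrow}$ | $k{\uparrow},0{\downarrow}$ | $0{\uparrow},k{\downarrow}$ | $k{\downarrow},0{\downarrow}$ | $k{\uparrow},l{\downarrow}$ |

Define a real symmetric operator $V_1$ on these states by
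$$\begin{aligned}\psi^\dagger V_1\psi={}&t^3\sum\varphi_k\operatorname{Re}(\bar\psi_0A_k)+t^2\sum\varphi_{kl}\operatorname{Re}(\bar A_kA_l)\\&+t^2\Lambda\sum\big(\tfrac14|A_k-A_k'|^2+|B_k|^2\big)+t\sum\varphi_{kll'}\operatorname{Re}(\bar A_kC_{ll'}).\end{aligned}$$
The polynomial $R$, which determines $\Lambda$, is identified at the end of the proof. Let $V$ be $\omega\omega^\dagger+4V_1$, plus $O(t)$ times the projector onto two-electron valence states to make it repulsive. Set $\varepsilon=t^{10}$.

*The gap.* We have $\omega^\dagger(\chi\wedge\chi')=\chi^\top\Omega\chi'$ for an orthogonal matrix $\Omega$ on the valence space. By (1), for every $D\in\mathcal D$, the matrix $F(D)$ is $-I$ on the core and $2P+K+O(t)$ on the valence space, where $0\preceq K\preceq I$. So two valence eigenvalues lie in $[-O(t),1+O(t)]$, and the others are at least $2-O(t)$. This proves the claim about the gap.

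Let $D$ be an $\varepsilon$-aufbau solution, and let $\Pi$ project onto the $N$ lowest eigenvectors of $F(D)$. The gap gives $\Delta(D)\ge\frac12(N-\operatorname{tr}D\Pi)\ge\frac14\|D-\Pi\|^2$. By Lemma 1, $\|D-\Pi\|=O(t^5)$.

Compute a rational projector $D'$ within $t^5$ of $\Pi$ that consists of the core and a valence plane. Since $[F(D),\Pi]=0$, we have $[F(D'),D']=O(t^5)$. Every unit valence vector $\chi$ in the range of $\Pi$ has $2\|P\chi\|^2\le1+O(t)$. So the valence plane of $D'$ is spanned by $|0{\uparrow}\rangle+z$ and $|0{\downarrow}\rangle+z'$, where $z,z'$ are rational vectors of bounded norm in the range of $P$.

*The vectors $z,z'$ are negligible.* Define $\theta z$ by $(\theta z)_{k\downarrow}=\bar z_{k\uparrow}$ and $(\theta z)_{k\uparrow}=-\bar z_{k\downarrow}$. Then $\|\theta z\|=\|z\|$ and $\theta z\perp z$. Put
$$w=z'-\theta z,\qquad\sigma=(\theta z)^\dagger z',\qquad T=\|z\|^2+\|z'\|^2,\qquad d=\|z\wedge z'\|^2,$$
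so that $\|w\|^2=T-2\operatorname{Re}\sigma$. Without $V_1$, and up to a constant, the energy is
$$E_*=\frac{2T+4d+|1-\sigma|^2}{1+T+d}=1+\frac{X+Y}{1+T+d},\qquad X=\|w\|^2,\quad Y=|\sigma|^2+3d.$$
Scale $(z,z')$ by $\sqrt\lambda$ and differentiate at $\lambda=1$. The derivative of $E_*$ is $O(t)$, and it equals
$$\frac{X+2Y+YT-Xd}{(1+T+d)^2}.$$
Since $X\le2T$ and $Y\ge3d$, the numerator is at least $X+2Y$. So $w$ and $\sigma$ are negligible, and so is $T=X+2\operatorname{Re}\sigma$.

*The vector $z$ solves the instance.* Use coordinates $\xi=z$ and $w$. The non-constant terms of $E_*$ of weight at most four are $\|w\|^2+4\|z\|^4$. To leading weight,
$$\psi_0=1,\quad A_k=z_{k\uparrow},\quad A_k'=\bar z_{k\uparrow},\quad B_k=z_{k\downarrow},\quad C_{kl}=z_{k\uparrow}\bar z_{l\uparrow}+z_{l\downarrow}\bar z_{k\downarrow}.$$
Let $a_k=\operatorname{Re}z_{k\uparrow}$, and let $b$ collect the other $3m$ real coordinates of $z$. With these leading terms, the coefficient of $t^2\Lambda$ in $\psi^\dagger V_1\psi$ is $\|b\|^2$. Moreover, $\operatorname{Re}(\bar A_kA_l)$ and $\operatorname{Re}(\bar A_kC_{ll'})$ equal $a_ka_l$ and $a_ka_la_{l'}$, plus monomials of degree at least two in $b$.

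Let $R$ be the sum of these extra monomials, weighted by $\varphi_{kl}$ and $\varphi_{kll'}$. It does not depend on $\Lambda$ or $t$. The terms of $\psi^\dagger V_1\psi$ of weight at most four are then $t^4\hat\varphi(\xi/t)$. Lemma 2, with $\gamma=4$ and $\Psi=0$, shows that $z/t$ satisfies (2). ∎

### 3.2 Membership

**Lemma 5.** *In both models, computing an $\varepsilon$-solution and computing an $\varepsilon$-aufbau solution lie in PLS. The second problem lies in PPAD, and so does the first for every fixed $N$.*

*Proof.* *PLS.* For a projector $D$, let $K=[D,F(D)]$. Along the curve $e^{sK}De^{-sK}$, the first derivative of $E$ at $s=0$ is $-\|K\|^2$ or $-2\|K\|^2$, and the second derivative is $O(\|K\|^2)$. So if $\|K\|>\varepsilon$, one step lowers $E$ by at least $\varepsilon^2/O(1)$. Similarly, a step from $D\in\mathcal D$ towards an approximate minimizer of $\operatorname{tr}(F(D)D')$ lowers $E$ by $\Delta(D)^2/O(1)$, and Lemma 1 applies once $\Delta(D)$ is small.

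Both steps can be rounded to a fixed polynomial number of bits while keeping half the decrease. For a projector we round an orthonormal basis of its range. For $D\in\mathcal D$ we mix in a little of $\frac NMI$ and round the entries, preserving the trace. This defines the two local search problems.

*PPAD for aufbau solutions.* Let $\operatorname{pr}$ be the Euclidean projection onto $\mathcal D$. On the cube of Hermitian matrices with real coordinates in $[-1,1]$, consider the map $X\mapsto\operatorname{pr}(D-F(D))$, where $D=\operatorname{pr}(X)$. It is Lipschitz and can be approximated in polynomial time, so Fact 2(a) applies to a fine piecewise linear interpolation. At an approximate fixed point, $\|D-\operatorname{pr}(D-F(D))\|$ is small. The optimality condition for the projection bounds $\Delta(D)$ by $O(1)$ times this norm. We round $D$ and apply Lemma 1.

*PPAD for fixed $N$.* We follow a homotopy from a diagonal problem. For a Hermitian $X$ within distance $1/4$ of the rank-$N$ projectors, let $\pi=\pi(X)$ be its spectral projector for the eigenvalues above $1/2$. With $h_0=\operatorname{diag}(1,\dots,M)$ and $\tau\in[0,1]$, put
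$$v(X,\tau)=(X-\pi)+\big[\pi,[\pi,(1-\tau)h_0+\tau F(\pi)]\big].$$
The two summands are orthogonal, and the second has the same norm as the inner commutator. Hence, if $v(X,\tau)$ is small, then $X$ is close to $\pi$. If in addition $\tau=1$, then $\pi$ is an approximate solution. If $\tau=0$, then $X$ is within $O(\|v\|)$ of one of the $\binom MN$ diagonal projectors.

At a diagonal projector, the Jacobian of $v(\cdot,0)$ multiplies the complex entry joining an occupied index $i$ to an empty index $a$ by $a-i$. It fixes all other coordinates. Its real determinant is therefore $\prod(a-i)^2>0$.

Take the Kuhn triangulation with a small mesh $\lambda=2^{-\mathrm{poly}(L)}$. Shift it in $X$ so that every integer point is the barycentre of a simplex at level $\tau=0$. Let $\bar v$ interpolate rational $\lambda^2$-approximations of $v$, so that $\|\bar v-v\|=O(\lambda^2)$. By standard pivoting with lexicographic tie-breaking [9], the zeros of $\bar v$ form oriented paths and cycles, with successors and predecessors computable in polynomial time. The direction of a path at $\tau=0$ is given by the sign of the Jacobian determinant there.

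The paths stay within $O(\lambda^2)$ of the projectors, so they can end only at $\tau=0$ or $\tau=1$. An end at $\tau=0$ is within $O(\lambda^2)$ of a diagonal projector, and hence inside the simplex centred there. On that simplex, $\bar v$ is affine with linear part within $O(\lambda)$ of the Jacobian. So each such simplex contains exactly one end, and all these ends are sources. There are polynomially many of them. Fact 2(b) finds another end, which must lie at $\tau=1$, and we round its $\pi$ to a rational projector. ∎

### 3.3 Consequences for Gaussian Basis Sets

In practice $h$ and $V$ are not arbitrary, but are integrals over a basis. Suppose the input lists normalized Gaussians $\chi_a(r)\propto\exp(-\alpha_a\|r-r_a\|^2)$ on $\mathbb R^3$ and a matrix $C$, all with rational data. The basis functions are $\sum_aC_{ap}\chi_a$. Two electrons occupy a unit vector $\psi$ in their span, with energy
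$$\int\|\nabla\psi\|^2+\iint\frac{|\psi(r)|^2|\psi(r')|^2}{\|r-r'\|}.$$

**Theorem 3.** *It is CLS-hard to find an orbital at which the gradient of this energy along the unit sphere of the span has norm at most $\varepsilon$. This holds for real $C$ and real orbitals, and also for complex $C$ and complex orbitals.*

*Proof.* Let $E$ be the quartic form of Lemma 3. In the real case we restrict it to real vectors, at which its gradient is real. Let $\mathcal U=\{\pm1\}$ in the real case and $\mathcal U=\{\pm1,\pm i\}$ in the complex case.

Averaging $\theta_1\theta_2\bar\theta_3\bar\theta_4|\theta_1c_p+\theta_2c_q+\theta_3c_r+\theta_4c_s|^4$ over $\theta\in\mathcal U^4$ gives a positive multiple of $\bar c_p\bar c_qc_rc_s$. So, after scaling, $E(c)=\sum_it_i|g_i^\dagger c|^4$ for polynomially many unit vectors $g_i$ and real numbers $|t_i|\le1/2$.

Let $\mathcal S\subset\mathcal U^M$ be a four-wise independent uniform family of polynomial size [2]. With $\beta=2$ in the real case and $\beta=1$ in the complex case,
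$$\beta\sum_p|c_p|^4+\frac1{|\mathcal S|}\sum_{v\in\mathcal S}|v^\dagger c|^4=(\beta+1)\|c\|^4.$$
Take as rows the coordinate vectors, with weight $\beta$, and the vectors $|\mathcal S|^{-1/4}v^\dagger$, with weight 1. For each $i$, make a copy of these rows in an orthonormal basis whose first vector is $g_i$, and add $t_i$ to the weight of the first row. Stacking the copies gives a matrix $C$ and weights $U_a\in[1/2,5/2]$ with
$$C^\dagger C=\sigma I,\qquad\sum_aU_a|(Cc)_a|^4=E(c)+\mathrm{const}\cdot\|c\|^4,$$
for some $\sigma\ge1$.

Now let $\lambda$ be a new small parameter, with $O(\cdot)$ independent of $\lambda$. Round $C$ and $U$ to precision $\lambda$, and set $\alpha_a=(\lambda U_a)^2$ and $r_a=(a\lambda^{-2},0,0)$. The self-repulsion of $\chi_a$ is $2\sqrt{\alpha_a/\pi}=2\lambda U_a/\sqrt\pi$. All other Coulomb integrals, all kinetic integrals, and all overlaps between distinct Gaussians are $O(\lambda^2)$. So the orbital with unit coefficient vector $c$ has energy
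$$\frac{2\lambda}{\sqrt\pi\,\sigma^2}\big(E(c)+\mathrm{const}+O(\lambda)\big).$$
The error term is a ratio of polynomials whose numerator has coefficients $O(\lambda)$, so its gradient is also $O(\lambda)$. With tolerance $\lambda^2$, the gradient of $E$ along the sphere is therefore $O(\lambda)$. For small $\lambda$ this solves the instance of Lemma 3. ∎

## 4 CLS-hardness of Stationary Points of Quartic Polynomials

We now remove the constraints from Box-KKT, while making the leading form of the objective rotation invariant.

**Theorem 4.** *From a Box-KKT instance one can construct, in polynomial time, a cubic polynomial $\varphi$ with no constant term in which every cubic monomial has a variable of exponent one. Let $R(a,b)$ be any rational polynomial of degree at most three whose monomials have degree at least two in $b$. Then one can compute $\Lambda>0$ and $\delta\in(0,1/4]$ in polynomial time such that any rational $\zeta$ satisfying (2) yields a solution of the instance in polynomial time.*

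*Proof.* Choose $s\ge1$, with $s$ of order $\log(1/\eta)$, such that $2^{s+4}(1-\eta)^{2^{s+1}}\le\eta^2$. Introduce $\nu=n(s+1)$ variables $y_{i,0},\dots,y_{i,s}$, where $y_{i,0}=x_i$, and put $y_{i,s+1}=0$. Define
$$P(y)=\eta f(x)+\sum_{i=1}^n\sum_{k=1}^{s+1}\big(y_{i,k-1}^2-y_{i,k}\big)^2.$$
Each chain tries to square $x_i$ repeatedly and to end at zero. This costs almost nothing when $|x_i|<1$ and is impossible when $|x_i|>1$. The chain thus plays the role of the soft box constraint in [13], but its variables need no sign constraints.

Let $\delta_0=2^{-5s-4}\eta^2$. Let $\hat x_i$ be the sign of $x_i$ if $|x_i|>1-\eta$, and $x_i$ otherwise.

**Lemma 6.** *If $\|y\|_\infty\le2$ and $\|\nabla P(y)\|_\infty\le\delta_0$, then $\hat x$ solves the Box-KKT instance.*

*Proof.* Fix $i$ and drop it from the subscripts of $y$. Let $r_k=y_{k-1}^2-y_k$, so that $r_{s+1}=y_s^2$. The hypothesis gives

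$$|r_k-2y_kr_{k+1}|\le\delta_0\quad(1\le k\le s),\qquad|\eta\,\partial_if(x)+4x_ir_1|\le\delta_0.\tag{4}$$

Put $e_{s+1}=0$ and $e_k=4e_{k+1}+\delta_0$, so that $e_k\le\delta_1:=4^s\delta_0$. We show by downward induction that $r_k\ge-e_k$ and $y_k\ge-e_k$ for $1\le k\le s+1$. This is clear for $k=s+1$. If $y_k>0$, then $r_k\ge2y_kr_{k+1}-\delta_0\ge-e_k$. If $y_k\le0$, then $0\le|y_k|\le r_k\le2y_kr_{k+1}+\delta_0\le e_k$. In particular,

$$r_1\ge-\delta_1,\qquad|y_k|\le y_{k-1}^2+\delta_1\quad(1\le k\le s).\tag{5}$$

We use this in three steps.

1. *We have $\|x\|_\infty\le1+\eta$.* Otherwise, take $i$ with $|x_i|$ largest. Then $|\partial_if(x)|\le|x_i|$, so $r_1\le\eta$ by (4). If $|y_{k-1}|\ge1+\eta$ and $r_k\le\eta$, then $y_k\ge(1+\eta)^2-\eta\ge1+\eta$ and $r_{k+1}\le(r_k+\delta_0)/(2y_k)\le\eta$. By induction $y_s\ge1$ and $r_{s+1}\le\eta$, contradicting $r_{s+1}=y_s^2$.

2. *If $|x_i|\le1-\eta$, then $|\partial_if(x)|\le\eta$.* Since $4^s\delta_1\le\eta$, induction on (5) gives $|y_k|\le(1-\eta)^{2^k}+4^k\delta_1\le1$. Then (4) gives $|r_k|\le2|r_{k+1}|+\delta_0$. By the choice of $s$ and $\delta_0$, we get $|r_1|\le2^s(y_s^2+\delta_0)\le\eta^2/5$. Hence $\eta|\partial_if(x)|\le\delta_0+4\eta^2/5\le\eta^2$.

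3. *If $x_i>1-\eta$, then $\partial_if(x)\le\eta$.* Indeed, $\eta\,\partial_if(x)\le\delta_0+8\delta_1\le\eta^2$ by (4) and (5). Symmetrically, $x_i<-1+\eta$ implies $\partial_if(x)\ge-\eta$.

By step 1, $\|\hat x-x\|_\infty\le\eta$. So passing from $x$ to $\hat x$ changes each partial derivative by at most $\eta$, and steps 2 and 3 give the KKT conditions. ∎

Now index the variables of $P$ by $\alpha\in\{1,\dots,\nu\}$, and write $P(y)=\sum_\alpha y_\alpha^4+\tilde P(y)$, where $\tilde P$ is cubic. We need the leading form $\|\cdot\|^4$ instead, so we cancel its cross terms with new variables $u_{\alpha\beta}=u_{\beta\alpha}$ for $\alpha\ne\beta$. Let $a=(y,u)$ and $K=\lceil30\nu/\delta_0\rceil$, and define
$$\varphi(a)=\tilde P(y)+\sum_{\alpha<\beta}\big(2K^2u_{\alpha\beta}^2-4Ku_{\alpha\beta}y_\alpha y_\beta\big).$$
Its cubic monomials are $y_{i,k}y_{i,k-1}^2$ and $u_{\alpha\beta}y_\alpha y_\beta$, so they have the required form.

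**Lemma 7.** *Let $\delta_2=\delta_0/(6\nu)$. If $\big\|4\|a\|^2a+\nabla\varphi(a)\big\|\le\delta_2$, then $y$ satisfies the hypotheses of Lemma 6.*

*Proof.* Let $\theta=K^2/(K^2+\|a\|^2)\in(0,1]$ and $Y=\|y\|_\infty$. The condition for $u_{\alpha\beta}$ gives $|Ku_{\alpha\beta}-\theta y_\alpha y_\beta|\le\delta_2/4$. Substituting this into the condition for $y_\alpha$, we get

$$\Big|4y_\alpha^3+\partial_\alpha\tilde P(y)+4y_\alpha\Big(\|u\|^2+(1-\theta)\sum_{\beta\ne\alpha}y_\beta^2\Big)\Big|\le\delta_2(1+\nu Y).\tag{6}$$

Suppose $Y\ge2$, and choose $\alpha$ with $|y_\alpha|=Y$. We have $|\partial_\alpha\tilde P(y)|\le6Y^2+2Y$, and the third term in (6) has the sign of the first or vanishes. So $4Y^3\le6Y^2+3Y$, which is false. Thus $Y<2$.

It follows that $|u_{\alpha\beta}|\le5/K$. Hence $\|u\|^2\le13\nu^2/K^2$ and $1-\theta\le\|a\|^2/K^2\le5\nu/K^2$. Now (6) gives $|\partial_\alpha P(y)|\le264\nu^2/K^2+3\nu\delta_2\le\delta_0$. ∎

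Finally we add the variables $b$. Write $\zeta=(a,b)$ and $X=\|\zeta\|$. From the coefficients of $R$, compute $C\ge1$ with
$$\|\nabla_bR\|\le C(1+X)\|b\|,\qquad\|\nabla_aR\|\le C\|b\|^2,$$
and set $\Lambda=C^2$. Then compute $C'\ge1$ with $\|\nabla\hat\varphi(\zeta)\|\le C'(1+X)^2$.

Let $\delta\le1/4$, and suppose that (2) holds. If $X\ge1$, then $4X^3\le4C'X^2+2X^3$. So $X\le2C'$ in all cases, and the left side of (2) is at most $\delta_3:=\delta(1+2C')^3$.

The $b$-part of the vector in (2) has norm at least $(4X^2+2C^2-C-CX)\|b\|\ge\|b\|/2$. Hence $\|b\|\le2\delta_3$. The $a$-part is $4\|a\|^2a+\nabla\varphi(a)+4\|b\|^2a+\nabla_aR$, and therefore
$$\big\|4\|a\|^2a+\nabla\varphi(a)\big\|\le\delta_3+4\delta_3^2(8C'+C).$$
We choose $\delta$, of polynomial bit length, so that the right side is at most $\delta_2$. Lemmas 7 and 6 then show that $\hat x$ is a solution. ∎

## 5 Open Problems

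Our lower bound for the general model uses the aufbau rule, and we do not know whether it holds when every solution is accepted. Our CLS upper bound for arbitrary solutions needs a fixed number of electrons, since otherwise the homotopy has exponentially many sources. Finally, the bases of Theorem 3 are far from those used for molecules. It would be interesting to know whether hardness persists when the input consists only of nuclear positions and a standard basis set.
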